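\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\qq}{{q(\cdot)}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}

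\begin{document}

\title{Extension and Factorization of Matrix Weights in Variable Lebesgue Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the domains on which every matrix $\A_\pp$ weight is the restriction of a matrix $\A_\pp$ weight on $\R^n$. For log-H\"older continuous exponents with $1<p_-\le p_+<\infty$, this solves a problem posed by Cruz-Uribe and Penrod. They are the uniform domains whose corkscrew cubes can be chosen so that they change at an arbitrarily small proportion of scales. The answer depends neither on the exponent nor on the size of the matrices, and it appears to be new even for scalar $A_2$ weights. We also describe the restrictions of matrix $\A_\pp$ weights to an arbitrary measurable set. To do so, we prove the Jones factorization theorem and Neugebauer's insertion theorem for these weights.
\end{abstract}

\maketitle

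\section{Introduction}

In this paper, we solve the extension problem for matrix weights on the variable Lebesgue spaces. The matrix $\A_p$ weights were introduced by Nazarov, Treil and Volberg \cite{NT,TV}. Cruz-Uribe, Moen and Rodney \cite{CMR} used them to study degenerate Sobolev spaces and elliptic equations. Cruz-Uribe and Penrod \cite{CP} defined the variable exponent class $\A_\pp$ and proved bounds for convolution operators and an $H=W$ theorem. A reverse H\"older inequality followed in \cite{CP2}, and Nieraeth and Penrod \cite{NP} proved bounds for singular integrals and an extrapolation theorem. This theory is built for weights on $\R^n$, but in applications the weight is given only on a domain $\Omega$. In \cite{CP} it is assumed that the weight satisfies the $\A_\pp$ condition on a larger set, and the authors pose the problem of finding the domains on which every weight extends to $\R^n$.

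For $BMO$ the corresponding problem was solved by Jones \cite{JonesBMO}: the extension domains are the uniform domains. For scalar $A_p$ weights, Wolff found the condition under which a given weight on a measurable set extends (see \cite[Chapter IV]{GR}, and \cite{KM} for metric spaces), and Holden \cite{Holden} gave sufficient geometric conditions on the domain. We do not know of any earlier characterization of the domains, even for scalar weights and constant exponents. Our goal is to give one, and to prove the analog of Wolff's theorem, for matrix weights and variable exponents.

We need some definitions to state our results. Throughout, $\pp:\R^n\to(1,\infty)$ is an exponent function with
\[ 1<p_-=\inf p(x)\le p_+=\sup p(x)<\infty, \]
and we assume that $\pp\in LH(\R^n)$. This means that for some constants $C$ and $p_\infty$,
\[ |p(x)-p(y)|\le \frac{C}{\log(e+1/|x-y|)},\qquad |p(x)-p_\infty|\le\frac{C}{\log(e+|x|)}. \]
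An exponent with these properties on a subset of $\R^n$ can always be extended to $\R^n$ \cite[Lemma 2.4]{CF}. The conjugate exponent is given by $1/p(x)+1/p'(x)=1$, and
\[ \|f\|_\pp=\inf\Big\{\mu>0:\int_{\R^n}(|f(x)|/\mu)^{p(x)}\,dx\le1\Big\}. \]

All cubes have sides parallel to the coordinate axes. Given a kernel $k(x,y)\ge0$ and a cube $Q$, let
\[ \calN_Q(k)=|Q|^{-1}\big\|\,\|k(x,y)\chi_Q(y)\|_{L^\cpp_y}\,\chi_Q(x)\big\|_{L^\pp_x}. \]
A matrix weight on a measurable set $E$ is a measurable function $W$ from $E$ to the real, symmetric, positive definite $d\times d$ matrices. Using $|\cdot|$ for the operator norm, we define
\[ k_W(x,y)=|W(x)W^{-1}(y)|,\qquad x,y\in E, \]
and $k_W=0$ elsewhere. If $\Omega$ is a domain, that is, a connected open set, then as in \cite{CP} we say that $W\in\A_\pp(\Omega)$ if
\[ [W]_{\A_\pp(\Omega)}=\sup_{Q\subset\Omega}\calN_Q(k_W)<\infty. \]
When $d=1$ and $\pp=p$ is constant, this is the Muckenhoupt $A_p$ condition on $\Omega$ for $W^p$. We write $\|\vf\|_{L^\pp(W,\Omega)}=\|\,|W\vf|\chi_\Omega\|_\pp$.

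We also need two geometric conditions. Distances and diameters of sets in $\R^n$ are measured in the maximum norm. A domain $\Omega$ is \emph{uniform} if there is a constant $C$ such that any $x,y\in\Omega$ can be joined by a curve in $\Omega$ of length at most $C|x-y|$, each point $z$ of which is within arc length $C\dist(z,\partial\Omega)$ of one of the endpoints. We count $\R^n$ as a uniform domain.

Let $\B$ be the collection of dyadic cubes $R$ such that $\overline R\cap\partial\Omega\ne\emptyset$ and $\ell(R)\le\diam\Omega$. We say that a cube $Q$ is \emph{near} $R$ if $\dist(Q,R)\le\ell(R)$. Given $0<c\le1$, a \emph{$c$-corkscrew} for $R$ is an open cube $Q\subset\Omega$ that is near $R$ and satisfies $\ell(Q)\ge c\,\ell(R)$. There is no upper bound on $\ell(Q)$, so one cube may serve at many scales. A \emph{chain of length $N$} is a sequence $R_0\supset\dots\supset R_N$ in $\B$ in which each cube is a dyadic child of the previous one.

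\begin{definition}\label{cubical:def}
A domain $\Omega$ is \emph{cubical} if there exists $c>0$ with the following property. For every $\epsilon>0$ there exist $N\geq 1$ and a choice of $c$-corkscrews $Q_R$, $R\in\B$, such that every chain of length $N$ satisfies
\[ \#\{1\le i\le N: Q_{R_i}\ne Q_{R_{i-1}}\}\le\epsilon N. \]
\end{definition}

Our first main result solves the extension problem. It also identifies the domains on which the convolution inequality of \cite{CP} holds with no assumption on the weight outside $\Omega$. Fix a nonnegative, radially decreasing $\phi\in C_c^\infty(B(0,1))$ with integral $1$, and let $\phi_t(x)=t^{-n}\phi(x/t)$.

\begin{theorem}\label{domain:theorem}
Given $\pp\in LH(\R^n)$ with $1<p_-\le p_+<\infty$, $d\ge1$, and a domain $\Omega\subset\R^n$, the following are equivalent:
\begin{enumerate}
\item every $d\times d$ matrix weight in $\A_\pp(\Omega)$ is the restriction of a weight in $\A_\pp(\R^n)$;
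\item for every $d\times d$ matrix weight $W\in\A_\pp(\Omega)$ there is a constant $C$ such that
\[ \sup_{t>0}\|\phi_t*(\vf\chi_\Omega)\|_{L^\pp(W,\Omega)}\le C\|\vf\|_{L^\pp(W,\Omega)}; \]
\item $\Omega$ is uniform and cubical.
\end{enumerate}
\end{theorem}

In particular, conditions (1) and (2) do not depend on $\pp$ or $d$. In contrast to the case of $BMO$, smoothness of the boundary does not help.

\begin{corollary}\label{examples:cor}
The conditions in Theorem \ref{domain:theorem} hold if $\Omega$ is a bounded uniform domain containing finitely many cubes whose closures cover $\partial\Omega$. If $n\ge2$, they fail for every bounded $C^1$ domain.
\end{corollary}

Our second main result says which individual weights extend, and it holds on any set.

\begin{theorem}\label{set:theorem}
Let $W$ be a matrix weight on a set $E\subset\R^n$ of positive measure. Then $W$ is the restriction of a weight in $\A_\pp(\R^n)$ if and only if for some $r>1$,
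\begin{equation}\label{bump:eq}
\sup_{Q\subset\R^n}\calN_Q(k_W^r)<\infty.
\end{equation}
If there exists $c>0$ such that $|E\cap Q|\ge c|Q|$ for all cubes centered in $E$ with $\ell(Q)\le\diam E$, then it is necessary and sufficient that \eqref{bump:eq} hold with $r=1$.
\end{theorem}

\begin{remark}
When $d=1$ and $\pp$ is constant, the first statement is Wolff's theorem. For matrices, the power is placed on the kernel and not on the weight.
\end{remark}

We derive Theorem \ref{set:theorem} from two structural results. We say that $A\in\A_1(\Omega)$ if the scalar weights $|A\vv|$ satisfy the $A_1$ condition uniformly: that is, $|Q|^{-1}\int_Q|A\vv|\le C|A(y)\vv|$ for all cubes $Q\subset\Omega$, all $\vv\in\R^d$, and a.e.\ $y\in Q$.

\begin{theorem}\label{factor:theorem}
A matrix weight $W$ is in $\A_\pp(\R^n)$ if and only if there exist pointwise commuting weights $A,B\in\A_1(\R^n)$ such that $W(x)=A(x)^{-1/p'(x)}B(x)^{1/p(x)}$.
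\end{theorem}

\begin{theorem}\label{insert:theorem}
Let $U$ and $V$ be measurable, symmetric, positive semi-definite matrix functions on $\R^n$, each invertible on a set of positive measure, and let $k(x,y)=|U(x)V(y)|$. Then there exists $W\in\A_\pp(\R^n)$ such that $|UW^{-1}|$ and $|WV|$ are essentially bounded if and only if $\sup_Q\calN_Q(k^r)<\infty$ for some $r>1$.
\end{theorem}

\begin{remark}
For constant exponents, Theorem \ref{factor:theorem} is due to Jones \cite{JonesFact} when $d=1$, and to Bownik and Cruz-Uribe \cite{BC} in general. From \cite{BC} we take the use of geometric means and of maximal functions of norms. For scalar weights and variable exponents, see Diening and H\"ast\"o \cite{DH} and Gon\c{c}alves, Oikari and Roberts \cite{GOR}; the latter construct the two factors by a simultaneous Rubio de Francia iteration. When $d=1$ and $\pp$ is constant, Theorem \ref{insert:theorem} is due to Neugebauer \cite{Neu}. Bump conditions for matrix weights and constant exponents were studied in \cite{CIM}.
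\end{remark}

\begin{remark}
Theorem \ref{insert:theorem} turns one-weight inequalities into two-weight inequalities. For instance, by \cite[Theorem A]{NP}, its condition implies that $\|\,|UT(V\vf)|\,\|_\pp\le C\|\,|\vf|\,\|_\pp$ for every Calder\'on--Zygmund operator $T$. We do not treat the endpoint cases $p_-=1$ and $p_+=\infty$ in this paper.
\end{remark}

The paper has the following structure. Section \ref{prelim:sec} collects facts about variable Lebesgue spaces, matrices and uniform domains. In Section \ref{RH:sec}, we prove a local reverse H\"older inequality. In Section \ref{factor:sec}, we prove Theorems \ref{set:theorem}, \ref{factor:theorem} and \ref{insert:theorem}. The two halves of Theorem \ref{domain:theorem} are proved in Sections \ref{suff:sec} and \ref{nec:sec}, and Corollary \ref{examples:cor} is proved in Section \ref{examples:sec}.

Our notation is as follows. We write $\av{f}_F=|F|^{-1}\int_Ff$, and $M$ is the Hardy--Littlewood maximal operator over cubes. The cube $tQ$ has the same center as $Q$ and side length $t\ell(Q)$. The standard basis of $\R^d$ is $\{\ve_i\}$. We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. The constants may depend on $n$, $d$, $\pp$, $\Omega$ and the constants in the hypotheses, but never on the cubes or vectors involved. Finally, we let
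\[ \tau(Q)=e+\ell(Q)+\ell(Q)^{-1}+\dist(0,Q). \]

\section{Preliminaries}\label{prelim:sec}

In this section, we gather the background we need. We use freely H\"older's inequality and norm duality in the variable Lebesgue spaces, and the identity $\||f|^s\|_\pp=\|f\|_{s\pp}^s$; see \cite{CF,DHHR}. Given a cube $Q$, define
\[ \|f\|_{\pp,Q}=\frac{\|f\chi_Q\|_\pp}{\|\chi_Q\|_\pp},\qquad M_\pp f(x)=\sup_{Q\ni x}\|f\|_{\pp,Q}. \]
The results below hold for every exponent that satisfies our standing assumptions. We will apply them to $\cpp$ and $s\pp$ as well as to $\pp$.

\begin{lemma}\cite[Section 4.5, Theorems 4.3.8, 7.3.22, 7.3.27]{DHHR}\label{basic:lemma}
\begin{enumerate}
\item For every cube $Q$, $\|\chi_Q\|_\pp\approx|Q|^{\av{1/p}_Q}$.
\item $M$ is bounded on $L^\pp$. So is $M_\qq$, if $\qq\in LH(\R^n)$, $q_-\geq 1$, and $\inf p(x)/q(x)>1$.
\item (Property $\mathcal G$.) For pairwise disjoint cubes $P_i$,
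\[ \sum_i\|f\chi_{P_i}\|_\pp\|g\chi_{P_i}\|_\cpp\lesssim\|f\|_\pp\|g\|_\cpp. \]
\end{enumerate}
\end{lemma}

By (1), H\"older's inequality also holds for the normalized norms. In particular, $\av{|f|}_Q\lesssim\|f\|_{r\pp,Q}\lesssim\|f\|_{s\pp,Q}$ for $1\le r\le s$. Also by (1),
\begin{equation}\label{mixed:eq}
\calN_Q(k^r)^{1/r}\approx\big\|\,\|k(x,\cdot)\|_{r\cpp,Q}\big\|_{r\pp,Q}.
\end{equation}

\begin{lemma}\label{subset:lemma}
There exists $\eta>0$ such that for every cube $Q$ and $F\subset Q$,
\[ |F|/|Q|\lesssim\|\chi_F\|_{\pp,Q}\lesssim(|F|/|Q|)^\eta. \]
\end{lemma}

\begin{proof}
The first inequality is H\"older's. For the second, fix $1<t<(p')_-$ and $g\geq 0$. Then
\[ \int_Fg\le\Big(\frac{|F|}{|Q|}\Big)^{1/t'}\int_QM(g^t)^{1/t}\lesssim\Big(\frac{|F|}{|Q|}\Big)^{1/t'}\|\chi_Q\|_\pp\|g\|_\cpp, \]
and we conclude by duality.
\end{proof}

\begin{lemma}\label{glue:lemma}
Let $P_i$ be pairwise disjoint cubes, and suppose that $\|f\|_{\pp,P_i}\le a_i$. Then
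\[ \Big\|\sum_if\chi_{P_i}\Big\|_\pp\lesssim\Big\|\sum_ia_i\chi_{P_i}\Big\|_\pp. \]
\end{lemma}

\begin{proof}
We have $\sum_i\int_{P_i}|fg|\lesssim\sum_i\|a_i\chi_{P_i}\|_\pp\|g\chi_{P_i}\|_\cpp$. Now use property $\mathcal G$ and duality.
\end{proof}

We next consider matrices. We have $|X|\approx\sum_i|X\ve_i|$, and $|XY|=|YX|$ if $X$ and $Y$ are symmetric. By John's theorem, every seminorm on $\R^d$ is comparable to $|\Gamma\vv|$ for some positive semi-definite matrix $\Gamma$, with constants depending only on $d$. We call $\Gamma$ a \emph{reducing matrix}. For a measurable family of norms, it can be chosen measurably \cite[Theorem 4.11]{BC}.

For positive definite $X,Y$ and $0\le\theta\le1$, the weighted geometric mean is
\[ X\#_\theta Y=X^{1/2}(X^{-1/2}YX^{-1/2})^\theta X^{1/2}. \]
It is increasing in both arguments, it commutes with taking inverses, and it satisfies $(aX)\#_\theta(bY)=a^{1-\theta}b^\theta X\#_\theta Y$ and $X\#_\theta Y\le(1-\theta)X+\theta Y$; see \cite{KA}. Define
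\[ [A,B]_\theta=(A^{-2}\#_\theta B^2)^{1/2}=\big(A^{-1}(AB^2A)^\theta A^{-1}\big)^{1/2}. \]
This equals $A^{\theta-1}B^\theta$ if $A$ and $B$ commute. Since $|XY^{-1}|\le t$ if and only if $X^2\le t^2Y^2$, monotonicity and the explicit formula give, respectively,
\begin{align}
\big|[A,B]_\theta[\tilde A,\tilde B]_\theta^{-1}\big|&\le|A^{-1}\tilde A|^{1-\theta}|B\tilde B^{-1}|^\theta,\label{mean1:eq}\\
\big|[A,B]_\theta[A,B]_{\theta'}^{-1}\big|&\le\max(|AB|,|(AB)^{-1}|)^{|\theta-\theta'|}.\label{mean2:eq}
\end{align}

Finally, we need three facts about uniform domains. Let $BMO(\Omega)$ be the space of functions whose mean oscillation over the cubes $Q\subset\Omega$ is bounded.

\begin{theorem}\cite{JonesBMO,GO}\label{jones:theorem}
Given a domain $\Omega$, every function in $BMO(\Omega)$ is the restriction of a function in $BMO(\R^n)$ if and only if $\Omega$ is uniform.
\end{theorem}

\begin{lemma}\label{uniform:lemma}
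Let $\Omega$ be a uniform domain.
\begin{enumerate}
\item There exists $0<c_0<1$ such that every cube centered in $\overline\Omega$ of side $t\le\diam\Omega$ contains a cube $P\subset\Omega$ of side $c_0t$.
\item If $w>0$ and $\av{w}_P\av{w^{-1}}_P\le K$ for all cubes $P\subset\Omega$, then for all cubes $P,P'\subset\Omega$,
\[ \av{w}_P\le C\Big(\frac{\diam(P\cup P')}{\min(\ell(P),\ell(P'))}\Big)^C\av{w}_{P'},\qquad C=C(K,\Omega). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Both facts are standard. For (1), join a point of $\Omega$ close to the center to a point at distance at least $t/3$ from the center. Then center $P$ at a point of the curve whose distance from the center is $t/6$.

For (2), join the centers of $P$ and $P'$ by a curve as in the definition. At arc length $t$ from the nearer endpoint, the distance to $\partial\Omega$ is $\gtrsim t+\min(\ell(P),\ell(P'))$. Take cubes along the curve whose sides are a small multiple of this quantity, together with the concentric cubes obtained by repeatedly halving $P$ and $P'$. This gives a sequence of cubes in $\Omega$ from $P$ to $P'$. The number of cubes is logarithmic in the ratio in (2), and consecutive cubes $P_1,P_2$ satisfy $|P_1\cap P_2|\approx|P_1|\approx|P_2|$. Since $|P_1\cap P_2|^2\le\int_{P_2}w\int_{P_1}w^{-1}$, we have $\av{w}_{P_1}\lesssim K\av{w}_{P_2}$. Iterating this proves (2).
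\end{proof}

When $\Omega$ is uniform, we fix for each $R\in\B$ a cube $P_R\subset\Omega\cap2R$ of side $c_0\ell(R)$. It is a $c_0$-corkscrew for $R$.

\section{Reverse H\"older Inequalities}\label{RH:sec}

In this section, we show that the $\A_\pp(\Omega)$ condition improves itself. For weights on $\R^n$, a reverse H\"older inequality was proved in \cite{CP2}. Our weights are not yet known to extend, so we give a proof that uses the weight on only one cube.

\begin{lemma}\label{gehring:lemma}
Let $w\ge0$ be integrable on a cube $Q$, and suppose that $\|w\|_{\pp,P}\le K\av{w}_P$ for all cubes $P\subset Q$. Then $\|w\|_{s\pp,Q}\le C\av{w}_Q$, where $s>1$ and $C$ depend only on $n$, $\pp$ and $K$.
\end{lemma}

\begin{proof}
Let $P\subset Q$ be a cube with $\av w_P>0$. Let $u$ be the maximal function of $w$ over the dyadic subcubes of $P$. Then $\mu=\|u\chi_P\|_\pp\lesssim\av w_P\|\chi_P\|_\pp$. If $E_i=\{x\in P:u(x)>2^i\av w_P\}$, then
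\[ \sum_{i\ge1}\int_{E_i}\big(2^i\av w_P/\mu\big)^{p(x)}dx\le2\int_P(u/\mu)^{p(x)}dx\le2. \]
Hence, given $I\ge2$, there exists $1\le i\le I$ such that $\|2^i\av w_P\chi_{E_i}\|_\pp\le(2/I)^{1/p_+}\mu$. Call the maximal dyadic subcubes $P'$ with $\av w_{P'}>2^i\av w_P$ the successors of $P$. Their union is $E_i$, which has measure at most $|P|/2$, and $\av w_{P'}\le 2^{n+i}\av w_P$. Let $L=2^{n+I}$. Then $\av w_{P'}\le L\av w_P$, $w\le L\av w_P$ a.e.\ on $P\setminus E_i$, and
\[ \Big\|\sum_{P'}\av w_{P'}\chi_{P'}\Big\|_{\pp,P}\lesssim I^{-1/p_+}\av w_P. \]

Starting from $Q$, take successors repeatedly. Let $g_j=\sum\av w_P\chi_P$, where the sum is over the $j$th generation. By Lemma \ref{glue:lemma}, we can fix $I$ so large that $\|g_{j+1}\|_\pp\le\frac12\|g_j\|_\pp$. Since $g_j\le L^j\av w_Q$, almost everywhere on $Q$ we have
\[ w^s\le L^s\sum_jg_j^s\le L^s\av w_Q^{s-1}\sum_jL^{j(s-1)}g_j. \]
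Choose $s>1$ with $L^{s-1}<2$ and take the $L^\pp$ norm.
\end{proof}

The next lemma lets us pass from scalar estimates to matrix estimates.

\begin{lemma}\label{scalar:lemma}
Let $W$ be a matrix weight on $E$, let $Q$ be a cube, and let $r\geq 1$. Let $F\subset E$ have finite positive measure. Suppose that $|F|^{-2}\int_F\int_Fk_W\le K$ and that for all $\vv\in\R^d$,
\[ \|\,|W\vv|\chi_E\|_{r\pp,Q}\le K\av{|W\vv|}_F,\qquad\|\,|W^{-1}\vv|\chi_E\|_{r\cpp,Q}\le K\av{|W^{-1}\vv|}_F. \]
Then $\calN_Q(k_W^r)\lesssim1$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a reducing matrix for the norm $\av{|W\vv|}_F$. Then
\[ k_W(x,y)\le|W(x)\Gamma^{-1}|\,|W^{-1}(y)\Gamma|. \]
If we apply the hypotheses to the vectors $\Gamma^{-1}\ve_i$ and $\Gamma\ve_i$, we get $\|\,|W\Gamma^{-1}|\chi_E\|_{r\pp,Q}\lesssim1$ and
\[ \|\,|W^{-1}\Gamma|\chi_E\|_{r\cpp,Q}\lesssim\av{|\Gamma W^{-1}|}_F\approx|F|^{-2}\int_F\int_Fk_W\lesssim 1. \]
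Now use \eqref{mixed:eq}.
\end{proof}

Given $\vv\ne0$, the scalar weights $w=|W\vv|$ and $w=|W^{-1}\vv|^{-1}$ both satisfy
\begin{equation}\label{scalarize:eq}
k_w(x,y)=w(x)/w(y)\le k_W(x,y).
\end{equation}
Therefore, if $W\in\A_\pp(\Omega)$, then $|W\vv|\in\A_\pp(\Omega)$ and $|W^{-1}\vv|\in\A_\cpp(\Omega)$, uniformly in $\vv$. Moreover, a scalar weight $w\in\A_\pp(\Omega)$ satisfies
\begin{equation}\label{averages:eq}
\av w_Q\lesssim\|w\|_{\pp,Q}\lesssim\|w^{-1}\|_{\cpp,Q}^{-1}\lesssim\av{w^{-1}}_Q^{-1}\le\av w_Q,\qquad Q\subset\Omega.
\end{equation}
If we apply Lemma \ref{gehring:lemma} and then Lemma \ref{scalar:lemma} with $F=Q$, we get the following.

\begin{prop}\label{improve:prop}
If $W\in\A_\pp(\Omega)$, then $\sup_{Q\subset\Omega}\calN_Q(k_W^s)<\infty$ for some $s>1$.
\end{prop}

\section{Factorization and Insertion}\label{factor:sec}

In this section, we prove Theorems \ref{set:theorem}, \ref{factor:theorem} and \ref{insert:theorem}. We need two preliminary results. The first produces $\A_\pp$ weights from $\A_1$ weights, which need not commute.

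\begin{prop}\label{reverse:prop}
Let $\Omega$ be a uniform domain and let $A,B\in\A_1(\Omega)$. Then $W(x)=[A(x),B(x)]_{1/p(x)}$ is in $\A_\pp(\Omega)$.
\end{prop}

\begin{proof}
Let $\theta(x)=1/p(x)$. The constants in this proof depend on $A$ and $B$. Given a cube $P\subset\Omega$, let $A_P$ be a reducing matrix for $\av{|A\vv|}_P$, and define $B_P$ in the same way. For cubes $P\subset Q\subset\Omega$ and a.e.\ $x\in P$,
\begin{equation}\label{A1:eq}
\begin{gathered}
|A_PA^{-1}(x)|\lesssim1,\qquad\av{|AA_P^{-1}|}_P\lesssim1,\\
|A_QA_P^{-1}|\lesssim1,\qquad|A_PA_Q^{-1}|\lesssim(|Q|/|P|)^{1-\delta}.
\end{gathered}
\end{equation}
The first three estimates follow from the definitions. The last holds for some $\delta>0$ by the classical reverse H\"older inequality for the weights $|A\vv|$ on $Q$. If we compare $P$ with a fixed cube using Lemma \ref{uniform:lemma}, we also get $|A_P|+|A_P^{-1}|\lesssim\tau(P)^C$. The same estimates hold for $B$.

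Fix $Q\subset\Omega$. We claim that there exist $\theta_*\in[1/p_+,1/p_-]$, a partition of $Q$ into sets $G_j$, and cubes $Q_j$ with $G_j\subset Q_j\subset Q$, such that
\begin{equation}\label{freeze:eq}
\tau(Q_j)^{|\theta(x)-\theta_*|}\lesssim1\ \text{ on }G_j,\qquad\sum_j(|Q_j|/|Q|)^\gamma\le C(\gamma)\ \text{ for each }\gamma>0.
\end{equation}
If $\ell(Q)\le1$, take the single set $G_0=Q_0=Q$, and let $\theta_*$ be the value of $\theta$ at the center. Then \eqref{freeze:eq} follows from the two log-H\"older conditions. If $\ell(Q)>1$, let $\theta_*=1/p_\infty$ and $G_j=\{x\in Q:2^j\le1+|x|_\infty<2^{j+1}\}$, and discard the empty sets. Let $Q_j$ be a subcube of $Q$ of side $\min(\ell(Q),2^{j+2})$ containing $G_j$. Then $\tau(Q_j)\lesssim2^j$, $|\theta-\theta_*|\lesssim1/(j+1)$ on $G_j$, and $Q_j=Q$ for a bounded number of indices. This proves the claim.

Let $\Gamma=[A_Q,B_Q]_{\theta_*}$. For $x\in G_j$, compare in turn
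\[ W(x),\qquad[A_{Q_j},B_{Q_j}]_{\theta(x)},\qquad[A_{Q_j},B_{Q_j}]_{\theta_*},\qquad\Gamma. \]
By \eqref{mean2:eq} and \eqref{freeze:eq}, the middle step costs a bounded factor. For the other two steps we use \eqref{mean1:eq} and \eqref{A1:eq}. We get
\begin{align*}
|W(x)\Gamma^{-1}|&\lesssim|B(x)B_{Q_j}^{-1}|^{1/p(x)}(|Q|/|Q_j|)^{(1-\delta)\theta_*},\\
|\Gamma W^{-1}(x)|&\lesssim|A(x)A_{Q_j}^{-1}|^{1/p'(x)}(|Q|/|Q_j|)^{(1-\delta)(1-\theta_*)}.
\end{align*}
Now $\int_{G_j}|BB_{Q_j}^{-1}|\lesssim|Q_j|$, and $|Q_j|^{\theta_*p(x)}\approx|Q_j|$ on $G_j$. Hence $\|\,|BB_{Q_j}^{-1}|^{1/\pp}\chi_{G_j}\|_\pp\lesssim|Q_j|^{\theta_*}$, and so
\[ \|\,|W\Gamma^{-1}|\chi_Q\|_\pp\lesssim|Q|^{\theta_*}\sum_j(|Q_j|/|Q|)^{\delta\theta_*}\lesssim|Q|^{\theta_*}. \]
In the same way, $\|\,|\Gamma W^{-1}|\chi_Q\|_\cpp\lesssim|Q|^{1-\theta_*}$. Together these give $\calN_Q(k_W)\lesssim1$.
\end{proof}

The second result is a maximal inequality. The stopping time in its proof is the usual one for convex body domination; see \cite{NPTV,Nie}.

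\begin{lemma}\label{maximal:lemma}
Let $U$, $V$ and $k$ be as in Theorem \ref{insert:theorem}, and suppose that $\sup_Q\calN_Q(k^r)<\infty$ for some $r>1$. If $\rho>1$ is close enough to $1$, then the operators
\[ Sf(x)=\sup_{Q\ni x}\av{k(x,\cdot)^\rho|f|^\rho}_Q^{1/\rho},\qquad S'g(y)=\sup_{Q\ni y}\av{k(\cdot,y)^\rho|g|^\rho}_Q^{1/\rho} \]
are bounded on $L^\pp$ and $L^\cpp$, respectively.
\end{lemma}

\begin{proof}
Since $U$ and $V$ are invertible on sets of positive measure, the hypothesis for large cubes shows that $|V|\in L^{r\cpp}_{\rm loc}$ and $|U|\in L^{r\pp}_{\rm loc}$. Let $\Gamma$ and $\Gamma'$ be reducing matrices for $\|\,|U\vv|\,\|_{r\pp,Q}$ and $\|\,|V\vv|\,\|_{r\cpp,Q}$. The mixed norm in \eqref{mixed:eq} is comparable to $|\Gamma\Gamma'|$, in whichever order the two norms are taken. The hypothesis is therefore symmetric, and it is enough to consider $S$.

By monotone convergence and the one-third trick, we may assume that $f\ge0$ is bounded, and that the supremum is over the cubes of side at most $2^m$ in a single dyadic grid. Define the seminorms $\sigma_Q(\vv)=\av{|V\vv|^\rho f^\rho}_Q^{1/\rho}$. Then
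\[ \av{k(x,\cdot)^\rho f^\rho}_Q^{1/\rho}\approx\sum_i\sigma_Q(U(x)\ve_i). \]
Given $Q$, let $\{\vv_i\}$ be an orthonormal eigenbasis of a reducing matrix for $\sigma_Q$, so that $\sigma_Q(\sum c_i\vv_i)\approx\sum|c_i|\sigma_Q(\vv_i)$. Select the maximal dyadic cubes $P\subset Q$ such that $\sigma_P(\vv_i)^\rho>2d\,\sigma_Q(\vv_i)^\rho$ for some $i$. They cover at most half of $Q$. If a dyadic cube $P\subset Q$ is not contained in a selected cube, then $\sigma_P\lesssim\sigma_Q$. If we start from the cubes of side $2^m$ and iterate, we get a family $\mathcal S$ of cubes with pairwise disjoint subsets $E_Q\subset Q$, $|E_Q|\ge|Q|/2$, such that
\[ Sf(x)\lesssim\sum_{Q\in\mathcal S}\av{k(x,\cdot)^\rho f^\rho}_Q^{1/\rho}\chi_Q(x). \]

Define exponents $a(\cdot)$ and $b(\cdot)$ by $1/a=1/\rho-1/(rp')$ and $1/b=1-1/(rp)$. Then $\inf p'/b>1$, and $\inf p/a>1$ if $\rho$ is close to $1$. Let $g\geq 0$. By H\"older's inequality in each variable, \eqref{mixed:eq}, and Lemma \ref{basic:lemma},
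\[ \int Sf\cdot g\lesssim\sum_{Q\in\mathcal S}|Q|\,\|f\|_{a(\cdot),Q}\|g\|_{b(\cdot),Q}\lesssim\int M_{a(\cdot)}f\cdot M_{b(\cdot)}g\lesssim\|f\|_\pp\|g\|_\cpp. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{insert:theorem}]
If $W$ exists, then $k\lesssim k_W$, and the condition follows from Proposition \ref{improve:prop}.

To prove the converse, fix $\rho$, $S$ and $S'$ as in Lemma \ref{maximal:lemma}, and let $K$ be four times the larger of the two operator norms. For $h\ge0$, define
\[ Th=\big(K^{-1}S(h^{1/\pp})\big)^{\pp}+\big(K^{-1}S'(h^{1/\cpp})\big)^{\cpp}. \]
The map $T$ is increasing, and if $\int h\le1$, then $\int Th\le1/2$. Fix $h_0>0$ with $\int h_0=1/2$, and let $h_{j+1}=h_0+Th_j$. These functions increase to a positive function $h$ with $\int h\le1$, and $Th\le h$ by monotone convergence. Thus,
\begin{equation}\label{fixed:eq}
S(h^{1/\pp})\le Kh^{1/\pp},\qquad S'(h^{1/\cpp})\le Kh^{1/\cpp}.
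\end{equation}

Define
\[ \alpha_x(\vv)=M\big(h^{\rho/\pp}|V\vv|^\rho\big)(x)^{1/\rho},\qquad\beta_x(\vv)=M\big(h^{\rho/\cpp}|U\vv|^\rho\big)(x)^{1/\rho}. \]
By \eqref{fixed:eq}, $\alpha_x(U(x)\vv)\le Kh(x)^{1/p(x)}|\vv|$ and $\beta_x(V(x)\vv)\le Kh(x)^{1/p'(x)}|\vv|$. Since $U$ and $V$ are invertible on sets of positive measure, these maximal functions are finite at some point, and so almost everywhere. For the same reason they are positive when $\vv\ne0$. Hence $\alpha_x$ and $\beta_x$ are norms for a.e.\ $x$. Let $A(x)$ and $B(x)$ be measurable reducing matrices for them. By the theorem of Coifman and Rochberg \cite{CR}, if $0<Mf<\infty$ a.e., then $(Mf)^{1/\rho}$ is an $A_1$ weight whose constant depends only on $n$ and $\rho$. Therefore $A,B\in\A_1(\R^n)$, and by Proposition \ref{reverse:prop}, $W=[A,B]_{1/\pp}\in\A_\pp(\R^n)$.

The bounds above and the Lebesgue differentiation theorem give, almost everywhere,
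\begin{equation}\label{four:eq}
|AU|\lesssim h^{1/\pp},\quad|VA^{-1}|\lesssim h^{-1/\pp},\quad|BV|\lesssim h^{1/\cpp},\quad|UB^{-1}|\lesssim h^{-1/\cpp}.
\end{equation}
Let $W_0=h^{1/\pp}A^{-1}$ and $W_1=h^{-1/\cpp}B$. By \eqref{four:eq}, $|W_i^{-1}U|\lesssim1$ and $|W_iV|\lesssim1$ for $i=0,1$. The powers of $h$ cancel in the geometric mean, so $W^2=W_0^2\#_{1/\pp}W_1^2$. It follows that $W^2\le W_0^2+W_1^2$ and $W^{-2}\le W_0^{-2}+W_1^{-2}$. Hence $|WV|\lesssim1$ and $|UW^{-1}|\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor:theorem}]
One direction is Proposition \ref{reverse:prop}. For the other, let $W\in\A_\pp(\R^n)$. By Proposition \ref{improve:prop}, we can carry out the previous construction with $U=W$ and $V=W^{-1}$. Then \eqref{four:eq} says that $|A\vv|\approx h^{1/\pp}|W^{-1}\vv|$ and $|B\vv|\approx h^{1/\cpp}|W\vv|$. Thus $h^{1/\pp}W^{-1}$ and $h^{1/\cpp}W$ are in $\A_1(\R^n)$, and they are the desired factors.
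\end{proof}

\begin{proof}[Proof of Theorem \ref{set:theorem}]
Condition \eqref{bump:eq} is necessary by Proposition \ref{improve:prop}. If it holds, apply Theorem \ref{insert:theorem} to $U=W\chi_E$ and $V=W^{-1}\chi_E$. We get $\widetilde W\in\A_\pp(\R^n)$ such that $|\widetilde W\vv|\approx|W\vv|$ a.e.\ on $E$. If we redefine $\widetilde W$ to equal $W$ on $E$, its kernel changes by a bounded factor. This gives the extension.

Now suppose that $E$ satisfies the density condition. Clearly \eqref{bump:eq} with $r=1$ is necessary; assume that it holds. Let $w=|W\vv|\chi_E$, $\vv\neq 0$. If a cube $P$ meets $E$ and $\ell(P)\le3\diam E$, then $|E\cap3P|\gtrsim|P|$. So by \eqref{scalarize:eq} and the Cauchy--Schwarz inequality,
\begin{equation}\label{regular:eq}
\|w\|_{\pp,P}\lesssim\|w\|_{\pp,3P}\lesssim\av{w^{-1}\chi_E}_{3P}^{-1}\lesssim\av w_{3P}.
\end{equation}
Fix a cube $Q$ that meets $E$ with $\ell(Q)\le\diam E$, and let $u=M(w\chi_{9Q})$. On any cube $P\subset Q$ we have $u\lesssim M(w\chi_{3P})+\inf_Pu$. By \eqref{regular:eq} applied to $3P$,
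\[ \|u\|_{\pp,P}\lesssim\av w_{9P}+\inf_Pu\lesssim\inf_Pu. \]
By Lemma \ref{gehring:lemma} and the weak $(1,1)$ inequality for $M$,
\[ \|w\|_{s\pp,Q}\le\|u\|_{s\pp,Q}\lesssim\av u_Q\lesssim\inf_Qu\lesssim\av w_{9Q}. \]
The same argument applies to $|W^{-1}\vv|\chi_E$ and $\cpp$. Lemma \ref{scalar:lemma} with $F=E\cap9Q$ now gives $\calN_Q(k_W^r)\lesssim1$ for some $r>1$. Finally, if $E$ is bounded and $\ell(Q)>\diam E$, then $\calN_Q(k_W^r)\le\calN_{Q_0}(k_W^r)$, where $Q_0\supset E$ has side $\diam E$. Thus \eqref{bump:eq} holds for some $r>1$.
\end{proof}

\section{Extension from Cubical Domains}\label{suff:sec}

In this section, we prove that $(3)\Rightarrow(1)\Rightarrow(2)$ in Theorem \ref{domain:theorem}. The main step is a reverse H\"older inequality for cubes that cross the boundary. We lose a constant factor each time the corkscrew changes, and we gain a fixed factor in every generation. In a cubical domain the gain is larger than the loss.

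\begin{prop}\label{boundary:prop}
Let $\Omega$ be uniform and cubical, and let $w\in\A_\pp(\Omega)$ be a scalar weight. Then for all $R\in\B$,
\[ \|w\chi_\Omega\|_{r\pp,R}\le C\av w_{P_R}, \]
where $r>1$ and $C$ depend only on $\Omega$, $\pp$ and a bound for $[w]_{\A_\pp(\Omega)}$.
\end{prop}

\begin{proof}
Let $c$ be the constant in Definition \ref{cubical:def}, and let $a_R=\av w_{P_R}$. By \eqref{averages:eq} and Lemma \ref{uniform:lemma}, $\av w_P\approx a_R$ whenever $P\subset\Omega$, $\ell(P)\approx\ell(R)$ and $\dist(P,R)\lesssim\ell(R)$. By Lemma \ref{gehring:lemma}, there exists $s>1$ such that
\begin{equation}\label{inner:eq}
\|w\|_{s\pp,P}\lesssim\av w_P\qquad\text{for all cubes }P\subset\Omega.
\end{equation}

We first estimate the contribution of a single corkscrew. Let $Q$ be a $c$-corkscrew for $R\in\B$. Let $\F\subset\B$ be a family of pairwise disjoint cubes $S\subset R$ with $\dist(Q,S)\le3\ell(S)$. We claim that
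\begin{equation}\label{one:eq}
\Big\|\sum_{S\in\F}a_S\chi_S\Big\|_{s\pp,R}\lesssim a_R.
\end{equation}
Let $Q'\subset Q$ be a cube of side $\min(\ell(Q),9\ell(R))$ that contains $Q\cap9R$. For each $S\in\F$, the cube $Q'$ has a subcube of side $c\,\ell(S)$ within distance $3\ell(S)$ of $S$. Hence $a_S\lesssim M(w\chi_{Q'})$ on $S$. Since $Q'\subset27R$ and $\av w_{Q'}\approx a_R$, inequality \eqref{one:eq} follows from the boundedness of $M$, \eqref{inner:eq}, and Lemma \ref{subset:lemma}.

Now let $\epsilon>0$, to be fixed below, and take $N$ and $\{Q_R\}$ from Definition \ref{cubical:def}. Let $\B_j(R)$ be the set of $S\in\B$ such that $S\subset R$ and $\ell(S)=2^{-j}\ell(R)$, and let
\[ g_{R,j}=\sum_{S\in\B_j(R)}a_S\chi_S. \]
We claim that there exists $C_1\geq 1$, independent of $\epsilon$, with the following property. If the corkscrew changes at most $m$ times on every chain of length $j$ that starts at $R$, then
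\begin{equation}\label{many:eq}
\|g_{R,j}\|_{s\pp,R}\le C_1^{m+1}a_R.
\end{equation}
This is trivial if $j=0$. For $j\geq 1$ we use induction on $m$. Let $\F$ consist of the maximal cubes $S\in\B$, $S\subset R$, such that $Q_S\ne Q_R$ or $S\in\B_j(R)$. These cubes cover the support of $g_{R,j}$. The cube $Q_R$ is near the parent of each $S\in\F$, so $\dist(Q_R,S)\le3\ell(S)$. If $S\in\F\cap\B_j(R)$, then $g_{R,j}=a_S$ on $S$. For any other $S\in\F$, one change has already occurred, so $m\ge1$ and the induction hypothesis applies to $S$. In both cases $\|g_{R,j}\|_{s\pp,S}\le C_1^ma_S$. Lemma \ref{glue:lemma} and \eqref{one:eq} now give \eqref{many:eq}.

Every cube in $\B$ has a child in $\B$, so every chain can be prolonged. Thus we may take $m\le\epsilon(j+N)$ in \eqref{many:eq}.

Next, for each $S\in\B$, either $\frac12S$ misses $\partial\Omega$, or by Lemma \ref{uniform:lemma} $S\cap\Omega$ contains a cube of side $c_0\ell(S)/2$. So $S$ has a dyadic descendant, a fixed number of generations down, that is not in $\B$. Therefore the union $E_j$ of the cubes in $\B_j(R)$ satisfies $|E_j|\lesssim2^{-\gamma j}|R|$ for some $\gamma=\gamma(\Omega)>0$. Let $r=(1+s)/2$ and $1/t=1/r-1/s$. By H\"older's inequality and Lemma \ref{subset:lemma},
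\[ \|g_{R,j}\|_{r\pp,R}\lesssim\|g_{R,j}\|_{s\pp,R}\|\chi_{E_j}\|_{t\pp,R}\lesssim C_1^{\epsilon(j+N)}2^{-\gamma\eta j/t}a_R. \]
Fix $\epsilon$ so small that $C_1^\epsilon<2^{\gamma\eta/t}$. Then $\sum_j\|g_{R,j}\|_{r\pp,R}\lesssim a_R$.

Finally, $R\cap\Omega$ is the disjoint union of the maximal dyadic cubes $S\subset R$ with $\overline S\subset\Omega$. The parent $\hat S$ of such a cube is in $\B$, and $\|w\|_{r\pp,S}\lesssim a_{\hat S}$ by \eqref{inner:eq}. Hence, by Lemma \ref{glue:lemma},
\[ \|w\chi_\Omega\|_{r\pp,R}\lesssim\Big\|\sum_Sa_{\hat S}\chi_S\Big\|_{r\pp,R}\le\sum_j\|g_{R,j}\|_{r\pp,R}\lesssim a_R. \qedhere \]
\end{proof}

\begin{proof}[Proof of $(3)\Rightarrow(1)\Rightarrow(2)$ in Theorem \ref{domain:theorem}]
Assume (3), and let $W\in\A_\pp(\Omega)$. Let $Q$ be a cube that meets $\Omega$ with $\ell(Q)\le\diam\Omega$. By Lemma \ref{uniform:lemma}, there is a cube $F\subset\Omega\cap3Q$ of side $c_0\ell(Q)$. Cover $Q$ by at most $3^n$ dyadic cubes with side in $(\ell(Q)/2,\ell(Q)]$. Each of them is in $\B$, is contained in $\Omega$, or is disjoint from $\Omega$. By Proposition \ref{boundary:prop}, \eqref{inner:eq} and Lemma \ref{uniform:lemma}, there exists $r>1$, independent of $Q$ and $\vv$, such that
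\[ \|\,|W\vv|\chi_\Omega\|_{r\pp,Q}\lesssim\av{|W\vv|}_F. \]
After decreasing $r$, the same is true for $W^{-1}$ and $\cpp$. By Lemma \ref{scalar:lemma}, $\calN_Q(k_W^r)\lesssim1$. Larger cubes are treated as at the end of the proof of Theorem \ref{set:theorem}, and that theorem gives (1).

If (1) holds, then (2) follows by applying the convolution inequality of \cite{CP}, which is (2) for the domain $\R^n$, to the extended weight.
\end{proof}

\section{Necessity of the Geometric Conditions}\label{nec:sec}

In this section, we prove that $(2)\Rightarrow(3)$ in Theorem \ref{domain:theorem}. The difficult part is to construct a weight that does not extend when $\Omega$ is uniform but not cubical. In the next two lemmas $\Omega$ is uniform, and corkscrew means $c_0$-corkscrew. Note that if $Q$ is near a dyadic cube, then it is near all of its ancestors.

Fix $R\in\B$ and $N\ge1$, and consider the cubes in $\B_0(R),\dots,\B_N(R)$. We define their \emph{rank} from the bottom up. Cubes in $\B_N(R)$ have rank $0$. Given a larger cube $S$, let $m$ be the largest rank of a child of $S$, and let $\F(S)$ be the set of proper subcubes of $S$ of rank $m$. If some corkscrew for $S$ is near every cube in $\F(S)$, let $\rk S=m$. Otherwise let $\rk S=m+1$, and say that $S$ \emph{splits}. The rank does not increase when we pass to a subcube. We write $\rk_N(R)$ for the rank of $R$ itself. This recursion resembles the one for Littlestone's mistake trees \cite{Lit}.

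\begin{lemma}\label{rank:lemma}
If $\Omega$ is not cubical, then there exists $\epsilon>0$ such that for every large $N$, infinitely many $R\in\B$ satisfy $\rk_N(R)\ge\epsilon N$.
\end{lemma}

\begin{proof}
Fix $R$ and $N$. Each cube $S$ as above has a corkscrew $Q(S)$ that is near all of its subcubes of the same rank. If $S$ splits or is in $\B_N(R)$, then the only such subcube is $S$ itself; otherwise this is the definition. Let $Q_S=Q(S^*)$, where $S^*$ is the largest cube between $S$ and $R$ that has the same rank as $S$. Then $Q_S$ is a corkscrew for $S$. Along a chain it changes only when the rank drops, and so at most $\rk_N(R)$ times.

Suppose that the conclusion fails. Then for every $\epsilon>0$ there exists $N\ge1/\epsilon$ such that $\rk_N(R)<\epsilon N$ for all but finitely many $R$. Use the above choice of corkscrews on each block $\B_0(R)\cup\dots\cup\B_{N-1}(R)$, where $R\in\B$ and $\ell(R)=2^{iN}$, $i\in\Z$. These blocks contain all but finitely many cubes in $\B$; for the others let $Q_S=P_S$. On a chain of length $JN$ there are at most $(J+1)(\epsilon N+1)+C$ changes, where $C$ does not depend on $J$. For large $J$ this is at most $3\epsilon JN$. Hence $\Omega$ is cubical.
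\end{proof}

A cube of large rank carries a weight that has a large mass close to the boundary, most of which is out of reach of any single cube in $\Omega$. Let
\[ t_R(y)=\Big(1+\frac{\dist(y,R)}{\ell(R)}\Big)^{-1/2},\qquad\lambda=1+\frac1{2n}. \]

\begin{lemma}\label{block:lemma}
Given $\kappa>0$, $R\in\B$ and $N\ge1$, there exists a function $b$ such that
\begin{enumerate}
\item $t_R\le b\le C(n,N)\,t_R$;
\item $\av b_Q\lesssim\inf_Qb$ for every cube $Q\subset\Omega$;
\item $\av b_{P_R}\lesssim1$;
\item $\int_{\Omega\cap2R}b\gtrsim\lambda^{\rk_N(R)}2^{-\kappa N}|R|$.
\end{enumerate}
The implicit constants depend only on $n$, $c_0$ and $\kappa$.
\end{lemma}

\begin{proof}
A cube $Q=\prod(\alpha_i,\beta_i)$ is near a dyadic cube $S'=\prod[a_i,a_i')$ if and only if $\alpha_i\le a_i'+\ell(S')$ and $\beta_i\ge a_i-\ell(S')$ for every $i$. Suppose that $S$ splits. For each of these $2n$ inequalities, pick the cube in $\F(S)$ for which it is most restrictive. We get a family $\F_0(S)\subset\F(S)$ of at most $2n$ cubes such that no corkscrew for $S$ is near all of them.

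We construct a random chain of length $N$ that starts at $R$. At a cube that does not split, move to a fixed child of the same rank. At a cube $S$ that splits, choose $S'\in\F_0(S)$ uniformly at random, pass through the intermediate dyadic cubes to $S'$, and continue from there. The intermediate cubes have the same rank as $S'$, so they do not split. Thus the rank drops by one immediately after each splitting cube, and is otherwise constant. Let $\nu(S)$ be the probability that the chain visits $S$, and define
\[ \mu(S)=\nu(S)\,\lambda^{\rk R-\rk S}\,(\ell(S)/\ell(R))^\kappa. \]
Let $\mu(S)=0$ for all dyadic cubes that are never visited. Now define
\[ b=t_R+|R|\sum_S\frac{\mu(S)}{|S|}\psi_S,\qquad\psi_S(y)=\Big(1+\frac{\dist(y,S)}{\ell(S)}\Big)^{-n-1}. \]
Since $\psi_S\le t_R$ for $S\subset R$, (1) holds. Since $P_S\subset\Omega\cap2R$ and $\int_{P_S}\psi_S\gtrsim|S|$, summing over $S\in\B_N(R)$ gives (4).

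To prove (2) and (3), we will show that for every cube $Q\subset\Omega$ and every dyadic cube $T\subset R$ with $c_0\ell(T)\le\ell(Q)$,
\begin{equation}\label{key:eq}
\sum_{S\subset T}\frac{\mu(S)}{|S|}\int_Q\psi_S\lesssim\mu(T).
\end{equation}
We may assume that $\nu(T)>0$. Condition on the event that the chain visits $T$, and let $S_j$ be its cube $j$ generations later. If $Q$ is near a splitting cube $S\subset T$, then $Q$ is a corkscrew for $S$; if it is not near $S$, then it is not near any subcube of $S$. In either case, the cube chosen from $\F_0(S)$ has $Q$ near it with probability at most $1-1/(2n)$.

Suppose that $Q$ is near $S_j$ and $\rk T-\rk S_j=i\ge1$. Then the cubes chosen at the first $i-1$ splittings contain $S_j$, so $Q$ is near all of them. This has probability at most $(1-1/(2n))^{i-1}$. Since $\lambda(1-1/(2n))<1$, the expectation of $\lambda^{\rk T-\rk S_j}\chi_{\{Q\text{ near }S_j\}}$ is at most $C(n)$. If we multiply by $2^{-\kappa j}$ and sum over $j$, we get
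\begin{equation}\label{near:eq}
\sum_{\substack{S\subset T\\ Q\text{ near }S}}\mu(S)\lesssim\mu(T).
\end{equation}

Given any $S\subset T$, let $S^+$ be the smallest dyadic cube between $S$ and $T$ such that $Q$ is near $S^+$; if there is none, let $S^+=T$. Then $\ell(S^+)\le2(\ell(S)+\dist(S,Q))$, and so
\[ \frac1{|S|}\int_Q\psi_S\lesssim\frac{\ell(S)}{\ell(S)+\dist(S,Q)}\lesssim\frac{\ell(S)}{\ell(S^+)}. \]
The sum of $\mu$ over the descendants of $S^+$ that are $j$ generations down is at most $\lambda^j\mu(S^+)$, and $\lambda<2$. Hence the cubes $S$ with a given $S^+$ contribute $\lesssim\mu(S^+)$ to \eqref{key:eq}. Inequality \eqref{key:eq} now follows from \eqref{near:eq}.

If we take $Q=P_R$ and $T=R$ in \eqref{key:eq}, we get (3). To prove (2), fix $Q\subset\Omega$. The function $t_R$ is an $A_1$ weight on $\R^n$ whose constant depends only on $n$. If $\ell(S)+\dist(S,Q)\ge\ell(Q)/2$, then $\sup_Q\psi_S\lesssim\inf_Q\psi_S$. It remains to estimate the average over $Q$ of the terms with $\ell(S)+\dist(S,Q)<\ell(Q)/2$, if there are any.

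If $\ell(R)>\ell(Q)/2$, these cubes $S$ lie in dyadic cubes $T\subset R$ with $\ell(Q)/2<\ell(T)\le\ell(Q)$ and $\dist(T,Q)\le\ell(Q)$. For such $T$ we have $\psi_T\approx1$ on $Q$, so by \eqref{key:eq} the average is
\[ \lesssim|R|\sum_T\frac{\mu(T)}{|T|}\lesssim\inf_Qb. \]
If $\ell(R)\le\ell(Q)/2$, then $\dist(R,Q)\le\ell(Q)$, and by \eqref{key:eq} with $T=R$ the average is $\lesssim|R|/|Q|\lesssim\inf_Qt_R$. This proves (2).
\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem \ref{domain:theorem}]
Assume (2), and let $w\in\A_\pp(\Omega)$ be a scalar weight. Given any cube $Q\subset\R^n$, let $t$ be a large multiple of $\ell(Q)$. Then $\phi_t*f\gtrsim\av f_Q$ on $Q$ for all $f\ge0$. Apply (2) to $W=wI$ and $\vf=f\ve_1$, and take the supremum over $f$. By duality,
\begin{equation}\label{trace:eq}
\sup_{Q\subset\R^n}|Q|^{-1}\|w\chi_{Q\cap\Omega}\|_\pp\|w^{-1}\chi_{Q\cap\Omega}\|_\cpp<\infty.
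\end{equation}
By Proposition \ref{improve:prop}, $w^s\in\A_\pp(\Omega)$ for some $s>1$, so $w^s$ also satisfies \eqref{trace:eq}. By Theorem \ref{set:theorem}, $w$ extends to a scalar weight in $\A_\pp(\R^n)$.

We first show that $\Omega$ is uniform. Let $f\in BMO(\Omega)$. By the John--Nirenberg inequality and Lemma \ref{subset:lemma}, there exists $a>0$ such that for all $Q\subset\Omega$ and $j\ge0$,
\[ \|\chi_{\{|f-\av f_Q|\ge j\}}\|_{\pp,Q}\lesssim e^{-aj}, \]
and the same holds for $\cpp$. Summing over $j$ shows that $e^{af/2}\in\A_\pp(\Omega)$. Let $\tilde w\in\A_\pp(\R^n)$ be an extension. By \eqref{averages:eq}, $\av{\tilde w}_Q\av{\tilde w^{-1}}_Q$ is bounded over all cubes, so $\log\tilde w\in BMO(\R^n)$. Thus $f$ extends, and $\Omega$ is uniform by Theorem \ref{jones:theorem}.

Now suppose that $\Omega$ is not cubical. We will construct a weight for which \eqref{trace:eq} fails. Take $\epsilon$ from Lemma \ref{rank:lemma}, and fix $\kappa>0$ with $2^\kappa<\lambda^\epsilon$. By Lemmas \ref{rank:lemma} and \ref{block:lemma}, for each $m\ge1$ there is an infinite family $\mathcal R_m\subset\B$ with the following property. Each $R\in\mathcal R_m$ has a function $b_R$ that satisfies conclusions (2) and (3) of Lemma \ref{block:lemma}, with constants independent of $m$, and
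\[ t_R\le b_R\le C_mt_R,\qquad\int_{\Omega\cap2R}b_R\ge2m|R|. \]

We choose by induction $R_m\in\mathcal R_m$ and $c_m>0$. Write $b_m=b_{R_m}$ and $P_m=P_{R_m}$. We require that for $j<m$,
\begin{equation}\label{hump:eq}
c_j\av{b_j}_{P_m}\le2^{-j}c_m,\qquad c_m\av{b_m}_{P_j}\le2^{-m}c_j.
\end{equation}
Let $c_1=1$. For $m>1$ and a candidate $R_m$, let $c_m=\max_{j<m}2^jc_j\av{b_j}_{P_m}$, so that the first inequality holds. Both $c_m$ and $\av{b_m}_{P_j}$ remain bounded as $R_m$ ranges over $\mathcal R_m$. This family is infinite, so it contains a sequence along which either $\ell(R_m)\to0$ or $\ell(R_m)+\dist(0,R_m)\to\infty$. In the first case $\av{b_m}_{P_j}\le C_m\av{t_{R_m}}_{P_j}\to0$. In the second case $c_m\to0$, because each $b_j$ is bounded and vanishes at infinity. So we can achieve \eqref{hump:eq}, with $\tau_m=\tau(R_m)$ as large as we wish.

We use this freedom as follows. If $\ell(R_m)\le1$, let $Z_m=2R_m$, and let $\theta_m$ be the value of $1/p$ at its center. Otherwise let $Z_m=\{x\in2R_m:|x|\ge\tau_m^{1/2}\}$ and $\theta_m=1/p_\infty$. In both cases,
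\begin{equation}\label{Z:eq}
\tau_m^{|1/p(x)-\theta_m|}\lesssim1\ \text{ on }Z_m,\qquad|2R_m\setminus Z_m|\lesssim\tau_m^{-n/2}|R_m|.
\end{equation}
Since $b_m\le C_m$, we can take $\tau_m$ so large that
\[ \int_{\Omega\cap Z_m}b_m\ge m|R_m|,\qquad|P_m\cap Z_m|\ge|P_m|/2. \]

Let $b=\sum_mc_mb_m$. By \eqref{hump:eq}, $\av b_{P_m}\approx c_m$. The partial sums are in $\A_1(\Omega)$ with a uniform constant. So by Lemma \ref{uniform:lemma} and monotone convergence, $b$ is integrable on every cube in $\Omega$, $b\in\A_1(\Omega)$, and $\tau_m^{-C}\lesssim c_m\lesssim\tau_m^C$. By Proposition \ref{reverse:prop} with $A=1$ and $B=b$, the weight $w=b^{1/\pp}$ is in $\A_\pp(\Omega)$.

By \eqref{Z:eq}, on $Z_m$ we have $c_m^{1/p(x)}\approx c_m^{\theta_m}$ and $|R_m|^{1/p(x)}\approx|R_m|^{\theta_m}$. Therefore
\[ \int_{\Omega\cap Z_m}\Big(\frac{w(x)}{(c_m|R_m|)^{\theta_m}}\Big)^{p(x)}dx\gtrsim\frac1{|R_m|}\int_{\Omega\cap Z_m}b_m\ge m, \]
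and so
\[ \|w\chi_{\Omega\cap2R_m}\|_\pp\gtrsim m^{1/p_+}(c_m|R_m|)^{\theta_m}. \]
On the other hand, by Chebyshev's inequality, $b\lesssim c_m$ on a subset of $P_m\cap Z_m$ of measure at least $|P_m|/4$. Hence
\[ \|w^{-1}\chi_{\Omega\cap2R_m}\|_\cpp\gtrsim c_m^{-\theta_m}|R_m|^{1-\theta_m}. \]
The product of these two norms is $\gtrsim m^{1/p_+}|R_m|$, which contradicts \eqref{trace:eq}. Thus $\Omega$ is cubical.
\end{proof}

\section{Application: Polyhedra and Smooth Domains}\label{examples:sec}

In this section, we test Definition \ref{cubical:def} on the two classes of domains in Corollary \ref{examples:cor}. The first class includes every bounded Lipschitz polyhedron whose faces are parallel to the coordinate hyperplanes.

\begin{proof}[Proof of Corollary \ref{examples:cor}]
Suppose that $\Omega$ is bounded and that the closures of the cubes $Q_1,\dots,Q_J\subset\Omega$ cover $\partial\Omega$. For $R\in\B$, let $Q_R$ be the first of these cubes that is near $R$. It is a $c$-corkscrew with $c=\min_i\ell(Q_i)/\diam\Omega$. Along a chain its index cannot decrease, so it changes fewer than $J$ times. Hence $\Omega$ is cubical.

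Now let $n\ge2$, and let $\Omega$ be a bounded $C^1$ domain. In a neighborhood of a point of $\overline\Omega$ where $x_1+x_2$ is smallest, we can write $\Omega=\{F>0\}$, where $F$ is $C^1$ and $\partial_1F,\partial_2F\ge1$. Choose $R\in\B$ so that $9R$ is compactly contained in this neighborhood and $\overline R\cap\partial\Omega$ has positive surface measure. Then
\begin{equation}\label{count:eq}
\#\B_j(R)\gtrsim2^{j(n-1)}.
\end{equation}

Let $Q\subset\Omega$ be a cube that meets $9R$, and write $Q\cap9R=\prod(\alpha_i,\beta_i)$. On this box, $F(x)\ge(x_1-\alpha_1)+(x_2-\alpha_2)$. If $Q$ is near a cube $S\in\B$, $S\subset R$, then the box contains points within $2\ell(S)$ of $S$, and at these points $F\lesssim\ell(S)$. So $S$ is within distance $C\ell(S)$ of the plane $\{x_1=\alpha_1,\ x_2=\alpha_2\}$, which has dimension $n-2$. Consequently, for any choice of corkscrews, each subcube of $R$ starts at most $C2^{i(n-2)}$ chains of length $i$ on which the corkscrew does not change before the last step.

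Suppose that $\Omega$ is cubical. Take $N$ and $\{Q_S\}$ corresponding to $\epsilon$, and let $j$ be a multiple of $N$. Every chain of length $j$ has at most $\epsilon j$ changes. If we count the chains that start at $R$ according to the steps at which the changes occur, we get
\[ \#\B_j(R)\le2^{j(n-2)}\sum_{m\le\epsilon j}\binom jmC^{m+1}. \]
Since $C$ does not depend on $\epsilon$, the sum is $O(2^{j/2})$ when $\epsilon$ is small. This contradicts \eqref{count:eq}.
\end{proof}

\begin{remark}
The two conditions in Theorem \ref{domain:theorem}(3) are independent. A disk is uniform but not cubical. The slit square $(-1,1)^2\setminus([0,1)\times\{0\})$ is cubical, by the first part of the proof, but it is not uniform.
\end{remark}

\end{document}
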